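\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dlog}{d\log}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Cluster adjacency from the extended Steinmann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider integrable symbols in the cluster variables of $\Gr(4,n)$ which have physical first entries and obey the extended Steinmann relations. Computations for $n=6,7$ suggested that such symbols are always cluster adjacent. We prove this for $n=6,7$ in all weights, both for symbols and for functions. For every $n$, we show that cluster adjacency holds throughout the symbol once it holds in the first two entries. It does hold there whenever the second entries have degree at most two in the Pl\"ucker coordinates.
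\end{abstract}

\section{Introduction}

The Steinmann relations date from 1960 \cite{Steinmann}. They say that a scattering amplitude has no double discontinuity in overlapping channels. In planar $\mathcal N=4$ super Yang--Mills theory, many amplitudes are built from polylogarithms. These are Chen iterated integrals \cite{Chen}, with differentials
\begin{equation}\label{eq:intro}
dF=\sum_c F^c\,\dlog c
\end{equation}
whose coefficients $F^c$ are polylogarithms of lower weight. Iterating \eqref{eq:intro} produces a tensor in the letters $c$, the symbol of $F$. Golden, Goncharov, Spradlin, Vergu and Volovich \cite{GGSVV} found that the letters of the two-loop $n$-particle MHV amplitudes are cluster variables of the Grassmannian $\Gr(4,n)$.

Two rules restrict which letters can follow each other in a symbol. The \emph{extended Steinmann relations} \cite{CDMH,Cosmic} forbid consecutive Mandelstam invariants in overlapping channels. \emph{Cluster adjacency}, discovered by Drummond, Foster and G\"urdo\u{g}an \cite{DFG1}, forbids any two consecutive letters which do not belong to a common cluster. The second rule implies the first one \cite{GMSV}, and it has many more instances. For $n=6$ the first rule forbids $3$ pairs of letters and the second one forbids $15$.

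Nevertheless, for $n=6,7$ the two rules were found to select the same integrable symbols with physical first entries, in all the weights that were computed \cite{DFG2,Cosmic,Review}. Whether they are equivalent more generally is left open in \cite{Cosmic}. We know of no earlier proof valid in all weights, even for $n=6$.

Our starting point is the approach of Alekseev, Howarth, Naef, Ren and \v{S}evera \cite{AHNRS} to polylogarithms on $\mathcal M_{0,m}$. They regard a family of polylogarithms closed under \eqref{eq:intro} as a module over a quadratic Lie algebra $\g$. The joint kernel of the family is then a left ideal in $U\g$, which can be found by following the action of the generators. In our setting there is one generator $X_c$ for each letter. The question becomes whether the left ideal $J$ annihilating the Steinmann symbols satisfies
$$
(X_aX_b)\subset J\qquad\text{whenever $a$ and $b$ share no cluster,}
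$$
where $(X_aX_b)$ is the two-sided ideal.

In this paper, we prove this inclusion for $n=6,7$. For arbitrary $n$, we reduce it to weight two, and we settle weight two for letters of degree at most two. The main step is to show that the coefficient of a first violation of cluster adjacency is a function of a single variable, namely the ratio of the two terms of an exchange relation. The first entry condition then forces this function to be constant. The proofs use residues along the divisors of cluster variables, the gradings defined by the cluster Poisson bracket, and positivity. They use no computer calculation.

Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:modules} translates symbols and functions into modules. Section \ref{sec:cluster} studies monomials which are constant on the divisor of a cluster variable. Section \ref{sec:steinmann} contains the reduction to weight two. Section \ref{sec:degree2} treats letters of degree at most two, and ends with remarks on related work and on the cases which remain open.

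\section{Background and main results}\label{sec:results}

Fix $n\geq 6$, and read indices modulo $n$. For a $4$-element subset $I$, let $\br I$ be the corresponding Pl\"ucker coordinate of $\Gr(4,n)$, with indices in increasing order. Let $\cR$ be the Pl\"ucker ring with the frozen coordinates $\br{i,i+1,i+2,i+3}$ inverted. The variety $\cX=\operatorname{Spec}\cR$ is smooth, and $\cR$ is a cluster algebra \cite{Scott}.

We call the cluster variables of $\cR$, mutable or frozen, \emph{letters}. Each letter is a homogeneous polynomial in the Pl\"ucker coordinates, and so it has a degree. For $n=6,7$ all letters have degree at most two \cite{Scott}. Two letters are \emph{compatible}, written $a\sim b$, if some cluster contains both. In particular $a\sim a$, and a frozen letter is compatible with every letter.

The \emph{Mandelstam letters} are
$$
s_{ij}=\br{i-1,i,j-1,j},\qquad j\neq i,\,i\pm1 .
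$$
Those with $j=i\pm2$ are the frozen letters. Two mutable Mandelstam letters $s_{ij}$ and $s_{kl}$ are incompatible exactly when the chords $ij$ and $kl$ of the $n$-gon cross \cite{GMSV}. We then say that they \emph{overlap}. A \emph{cross-ratio} is a Laurent monomial
$$
\prod_{i<j}s_{ij}^{m_{ij}}\qquad\text{with}\qquad \sum_j m_{ij}=0\ \text{ for every } i\qquad(m_{ji}=m_{ij}).
$$

Let $V$ be the complex vector space with basis the forms $\dlog c$, where $c$ runs over the letters. Let $\Phi\subset V$ be spanned by the logarithmic differentials of the cross-ratios. We write $c_1\otimes\dots\otimes c_w$ for the basis vectors of $V^{\otimes w}$, and call them words. A tensor $S\in V^{\otimes w}$ is \emph{integrable} if the wedge product $V\otimes V\to\Omega^2(\C(\cX))$, applied to any two consecutive factors, kills it. An integrable tensor is a \emph{Steinmann symbol} of weight $w$ if
\begin{itemize}
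\item its first entry is physical, that is, $S\in\Phi\otimes V^{\otimes(w-1)}$;
\item no word of $S$ contains two overlapping Mandelstam letters in consecutive positions.
\end{itemize}
It is \emph{cluster adjacent} if no word of $S$ contains two incompatible letters in consecutive positions.

Our first result holds for all $n$ and for arbitrary letters.

\begin{Th}\label{th:1}
Let $S$ be a Steinmann symbol. If the first two letters of every word of $S$ are compatible, then $S$ is cluster adjacent.
\end{Th}

The hypothesis on the first two entries can be removed under a mild condition, which is empty for $n=6,7$.

\begin{Th}\label{th:2}
A Steinmann symbol whose second entries have degree at most two is cluster adjacent. In particular, for $n=6$ and $n=7$, and in every weight, an integrable symbol with physical first entry satisfies the extended Steinmann relations if and only if it is cluster adjacent.
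\end{Th}

Theorem \ref{th:2} places no restriction on the letters in the third and later entries.

Symbols do not see terms multiplied by constants such as $\zeta(3)$. To include such terms, we use the following notion. A \emph{module} is a finite-dimensional vector space $M$ with operators $\partial_c$, indexed by letters, such that almost all $\partial_c$ are zero, all sufficiently long products of them vanish, and
\begin{equation}\label{eq:int}
\sum_{p,q}\partial_p\partial_q\otimes(\dlog p\wedge\dlog q)=0 .
\end{equation}
For $F\in M$, put
$$
dF=\sum_c\partial_cF\otimes\dlog c\in M\otimes V,
$$
and let $M_0=\ker d$ be the space of \emph{constants}. We call $M$ a \emph{Steinmann module} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $dF\in M_0\otimes V$ implies $dF\in M_0\otimes\Phi$;
\item\label{S2} $\partial_a\partial_{a'}=0$ for overlapping Mandelstam letters $a,a'$;
\item\label{S3} $\partial_bM\cap M_0=0$ for every letter $b$ which is not a Mandelstam letter.
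\end{enumerate}
For spaces of functions, \ref{S3} follows from the absence of unphysical branch cuts (see Example \ref{ex:functions}).

\begin{Th}\label{th:3}
Let $M$ be a Steinmann module in which $\partial_c=0$ for all letters $c$ of degree greater than two. Then $\partial_a\partial_b=0$ whenever $a\not\sim b$. In particular, this holds in every Steinmann module for $n=6$ and $n=7$.
\end{Th}

\section{Modules of polylogarithms}\label{sec:modules}

In this Section, we relate modules to symbols, to functions and to left ideals. We then record the one consequence of integrability that drives the proofs.

\subsection{Symbols, functions and left ideals}

\begin{Ex}\label{ex:symbols}
Let $\partial_c$ act on words by
$$
\partial_c(c_1\otimes\dots\otimes c_w)=\delta_{c,c_w}\,c_1\otimes\dots\otimes c_{w-1},
$$
and by zero in weight $0$. Thus $\partial_a\partial_bS$ is the coefficient of $a\otimes b$ in the last two entries of $S$. For integrable $S$, the tensors $\partial_{c_1}\cdots\partial_{c_k}S$ with $k\geq0$ span a module $M(S)$. It is graded by weight, and its constants are its elements of weight zero. The symbol $S$ is cluster adjacent if and only if $\partial_a\partial_b=0$ on $M(S)$ for all $a\not\sim b$.

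If $S$ is a Steinmann symbol, then $M(S)$ is a Steinmann module. Indeed, \ref{S2} is the extended Steinmann condition, while \ref{S1} and \ref{S3} hold because the elements of weight one lie in $\Phi$.
\end{Ex}

\begin{Ex}\label{ex:functions}
Let $M$ be a finite-dimensional space of polylogarithms which contains the coefficients $F^c$ of \eqref{eq:intro} for every $F\in M$. It is a module with $\partial_cF=F^c$, and $M_0$ consists of the constant functions in $M$. Condition \ref{S1} says that the only logarithms in $M$ are those of cross-ratios. Condition \ref{S2} is the extended Steinmann condition for functions, as in \cite{Cosmic}.

Suppose that, on some sheet, all functions in $M$ are holomorphic at a general point of the divisor $b=0$. Then $dF$ has no pole there, so $F^b$ vanishes on the divisor and cannot be a nonzero constant. This is \ref{S3}.
\end{Ex}

Let $\cA$ be a finite set of letters containing the Mandelstam letters, and let $V_\cA\subset V$ be its span. Let $R$ be the kernel of the wedge product $\bigwedge^2V_\cA\to\Omega^2(\C(\cX))$. Following \cite[Section 3]{AHNRS}, consider the quadratic Lie algebra $\g_\cA$ with generators $X_c\in V_\cA^*$ and relations $R^\perp$. Equation \eqref{eq:int} says that $X_c\mapsto\partial_c$ is a representation of $\g_\cA$.

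Pair the word $c_1\otimes\dots\otimes c_w$ with the monomial $X_{c_w}\cdots X_{c_1}$. Then the integrable symbols in the letters $\cA$ form the graded dual of $U\g_\cA$. The joint kernel of the Steinmann symbols is the left ideal
$$
J_\cA=(U\g_\cA)\,\Phi^\perp+\sum_{a,a'\text{ overlapping}}(X_aX_{a'}).
$$
If all letters of $\cA$ have degree at most two, Theorem \ref{th:2} is equivalent to the equality
$$
J_\cA=(U\g_\cA)\,\Phi^\perp+\sum_{a\not\sim b}(X_aX_b).
$$
For $n=6$, configurations of six points in $\mathbb P^3$ are identified with $\mathcal M_{0,6}$. Modulo six central elements, the Lie algebra of the full alphabet is then the spherical braid Lie algebra $\mathfrak p_6$ considered in \cite{AHNRS}.

\subsection{Residues}

The mutable letters are pairwise non-associate primes of $\cR$ (see \ref{C1} below). We write $D_b\subset\cX$ for the irreducible divisor of a mutable letter $b$. The form $\dlog c$ can be restricted to $D_b$ for every letter $c\neq b$.

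\begin{Lemma}\label{lem:residue}
For an element $F$ of a module and a mutable letter $b$, we have
\begin{equation}\label{eq:residue}
\sum_{c\neq b}(\partial_c\partial_b-\partial_b\partial_c)F\otimes\dlog c\,\big|_{D_b}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
Take the Poincar\'e residue of \eqref{eq:int} along $D_b$.
\end{proof}

\begin{Lemma}\label{lem:rational}
Suppose that $\theta\in V$ does not involve $b$ and restricts to zero on $D_b$. Then $\theta$ is a linear combination of forms $\dlog u$, where each $u$ is a Laurent monomial in the letters of $\theta$ which is constant on $D_b$.
\end{Lemma}

\begin{proof}
Write $\theta=\sum_i\lambda_i\,\dlog u_i$, where the $u_i$ are Laurent monomials in the letters of $\theta$ and the numbers $\lambda_i$ are linearly independent over $\Q$. On a normal projective model of $D_b$, the residue of $\theta$ along a prime divisor is $\sum_i\lambda_i\operatorname{ord}(u_i)$. It vanishes, so every $\operatorname{ord}(u_i)$ vanishes. Hence each $u_i$ is constant on $D_b$.
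\end{proof}

\section{Cluster variables and their divisors}\label{sec:cluster}

In this Section, we show that a monomial in letters compatible with $a$ can be constant on the divisor of an incompatible letter only because of an exchange relation.

\subsection{Known properties of $\cR$}

For a seed with cluster $\bx$, frozen letters included, we write $L=\C[\bx^{\pm1}]$. The exchange relation of a mutable letter $a\in\bx$ has the form
$$
a\,t=N(1+\hat y_a),
$$
where $t$ is the new letter, and $N$ and $\hat y_a$ are Laurent monomials in $\bx\setminus\{a\}$. The exchange matrices of $\cR$ are skew-symmetric, and the extended exchange matrices have full rank. We use the following published results.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The ring $\cR$ is factorial. Its units are the scalar multiples of Laurent monomials in the frozen letters, and the mutable letters are pairwise non-associate primes \cite{GLS}. In every seed, each letter is a Laurent polynomial with nonnegative coefficients \cite{LS}. In particular $L=\cR[\bx^{-1}]$.

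\item\label{C2} Let $d_a(c)$ be the order of the pole at $a=0$ of the Laurent expansion of $c$, in a seed containing the mutable letter $a$. It does not depend on the seed. It equals $-1$ if $c=a$, it equals $0$ if $c\sim a$ and $c\neq a$, and it is positive if $c\not\sim a$. A set of pairwise compatible letters is contained in a cluster \cite{CL}.

\item\label{C3} In every seed, a letter $c$ is a Laurent monomial times a polynomial in the $\hat y_j$ with constant term $1$, its $F$-polynomial \cite{FZ,DWZ}. The degree $f_a(c)$ of this polynomial in $\hat y_a$ depends only on $a$ and $c$. For mutable letters, $f_a(c)=f_c(a)$ \cite{FG}.

\item\label{C4} The field $\C(\cX)$ has a Poisson bracket such that, in every seed, $\{\log x,\log x'\}\in\Q$ for $x,x'\in\bx$, and $\{\log x,\log\hat y_a\}=\delta_{x,a}$ \cite{GSV,BZ}.

\item\label{C5} Letters are homogeneous for the $\Z^n$-grading by column weights, and all Pl\"ucker coordinates are letters \cite{Scott}. The letters $\br I$ and $\br{I'}$ are compatible if and only if $I$ and $I'$ are weakly separated. This means that there are no cyclically ordered $i,j,k,l$ with $i,k\in I\setminus I'$ and $j,l\in I'\setminus I$. A weakly separated family lies in a seed which consists of Pl\"ucker coordinates, and in which $\hat y_{\br I}$ is a Laurent monomial in coordinates $\br{I'}$ with $|I\cap I'|=3$ \cite{Scott,OPS,JKS}.
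\end{enumerate}

The bracket in \ref{C4} preserves $\cR$. Indeed, it preserves every $L$, and no prime of $\cR$ becomes invertible in all of these rings.

\subsection{Gradings and rulings}

Let $a$ be a mutable letter, and choose a seed containing it. The derivation $\xi_a=\{\log a,\cdot\}$ of $\C(\cX)$ does not depend on the seed. It defines a $\Q$-grading of $L$ in which all Laurent monomials are homogeneous. The element $\hat y_a$ has degree $1$, while $a$ and the other $\hat y_j$ have degree $0$. We call homogeneous elements for this grading \emph{$a$-homogeneous}. By \ref{C4}, every letter compatible with $a$ is $a$-homogeneous. Any divisor in $L$ of a nonzero $a$-homogeneous element is $a$-homogeneous.

\begin{Lemma}\label{lem:shape}
Let $b\not\sim a$ and $k=d_a(b)$. The coefficient of $a^{-k}$ in $b$ equals $(1+\hat y_a)^kQ$, where $Q$ is a nonzero Laurent polynomial with nonnegative coefficients. Consequently:
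\begin{enumerate}[label=(\roman*)]
\item $b$ has nonzero $a$-homogeneous components in $k+1$ consecutive degrees;
\item $1\leq d_a(b)\leq f_a(b)$;
\item $b$ divides no nonzero $a$-homogeneous element of $L$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $b=\sum_i b^{(i)}a^i$, where the $b^{(i)}$ do not involve $a$, and put $E=N(1+\hat y_a)$. In the mutated seed,
\begin{equation}\label{eq:mutated}
b=\sum_i b^{(i)}E^i\,t^{-i}.
\end{equation}
By \ref{C1}, the coefficient $b^{(-k)}E^{-k}$ is a Laurent polynomial with nonnegative coefficients. This is the first claim. No cancellation occurs in $(1+\hat y_a)^kQ$, so (i) follows. By \ref{C3}, the degrees of the components of $b$ lie in an interval of length $f_a(b)$. Together with \ref{C2}, this gives (ii). Finally, $b$ is not $a$-homogeneous, which gives (iii).
\end{proof}

Next, let $b$ be a mutable letter in a seed $\bx$, with exchange relation $bt=E=N(1+\hat y_b)$. Let $U\subset\cX$ be the open set where the letters of $\bx\setminus\{b\}$ do not vanish. By \eqref{eq:mutated}, every letter is a polynomial in $b$ and $t$ over $\C[(\bx\setminus\{b\})^{\pm1}]$. Hence $U$ is the hypersurface $bt=E$ in the product of a torus and a plane, and
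$$
D_b\cap U=B\times\mathbb A^1_t,\qquad B=\{\hat y_b=-1\}.
$$
This is a smooth dense open subset of $D_b$. We call a prime divisor of $D_b\cap U$ \emph{horizontal} if it dominates $B$.

\begin{Lemma}\label{lem:ruling}
\begin{enumerate}[label=(\roman*)]
\item A letter $c\sim b$ with $c\neq b$ vanishes on no horizontal divisor of $D_b$.
\item The vector field $\{b,\cdot\}$ is tangent to no horizontal divisor of $D_b$.
\item Every letter $a\not\sim b$ vanishes on some horizontal divisor of $D_b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), the letter $c$ has no pole in $b$ by \ref{C2}. So it restricts to a nonzero function on $B$.

For $x\in\bx$, the bracket $\{b,x\}$ is a multiple of $bx$. Moreover $\{b,t\}=\xi_b(E)$, which equals $-N$ on $D_b$. Thus $\{b,\cdot\}$ restricts to $-N\,\partial/\partial t$ on $D_b\cap U$. This proves (ii).

If (iii) fails, then the restriction of $a$ to $D_b\cap U$ does not depend on $t$. Hence $b$ divides $\{a,b\}=a\,\xi_a(b)$. In a seed containing $a$, we get $\xi_a(b)=\rho\,b$ with $\rho\in L$. Comparing highest and lowest degrees shows that $\rho$ is $a$-homogeneous of degree $0$. Then $\rho$ equals the degree of each component of $b$. So $b$ is $a$-homogeneous, contrary to Lemma \ref{lem:shape}.
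\end{proof}

\subsection{Monomials which are constant on a divisor}

\begin{Prop}\label{prop:key}
Let $a\not\sim b$. Suppose that some nonconstant Laurent monomial in letters compatible with $a$ is constant on $D_b$. Then there is a relation
$$
ab=P_0+P_1,
$$
where $P_0$ and $P_1$ are monomials in the letters without a common mutable letter, and $z=P_1/P_0$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is a Laurent monomial in letters compatible with $a$ which is constant on $D_b$, then $\dlog u\in\Q\,\dlog z$.
\item The letters of $P_0P_1$ differ from $a$ and $b$. They are compatible with $a$, with $b$, and with each other.
\item In every seed containing $a$ and these letters, $z=\hat y_a$, and $b$ is the mutation of $a$.
\end{enumerate}
In particular, $z=-1$ on both $D_a$ and $D_b$, and $z$ is not a proper power of a Laurent monomial.
\end{Prop}

\begin{proof}
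Choose a seed containing $a$. In Steps 1--3, homogeneous means $a$-homogeneous. Lemma \ref{lem:shape}(iii) has the following consequence.
\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{\emph{If a ratio of two homogeneous elements of the same degree is constant on $D_b$, then it is constant.}}
\end{equation}
Indeed, if $p/q=\lambda$ on $D_b$, then $b$ divides the homogeneous element $p-\lambda q$.

\emph{Step 1: $b$ has two homogeneous components.} Let $u=p/q$ be a nonconstant monomial as in the statement, with $p$ and $q$ homogeneous, and let $\lambda\neq0$ be its value on $D_b$. By \eqref{eq:principle}, $p$ and $q$ have different degrees.

Invert all nonzero homogeneous elements of $L$. The result is a ring $K_0[s^{\pm1}]$, where $K_0\supset\C$ is the field of elements of degree $0$, and $s$ is a monomial of smallest positive degree. In this ring $b$ is still prime. It divides $p-\lambda q$, which is a unit times a binomial $s^m-\gamma$. Since $K_0$ contains all roots of unity, every irreducible factor of a binomial is a binomial. Hence $b=b_0+b_1$, with $b_0$ and $b_1$ homogeneous.

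By Lemma \ref{lem:shape}, $d_a(b)=1$, and we may assume that $\deg b_1=\deg b_0+1$. By \ref{C3}, $f_a(b)=1$. The same Lemma shows that $ab_0$ and $ab_1$ are polynomials in $a$ with constant terms $Q$ and $\hat y_aQ$. So $z:=b_1/b_0$ has degree $1$, equals $-1$ on $D_b$, and satisfies
\begin{equation}\label{eq:z}
z|_{a=0}=\hat y_a ,
\end{equation}
where we set $a=0$ in the Laurent expansion. The elements $b_0$ and $b_1$ are eigenvectors of $\xi_a$, so they do not depend on the seed.

\emph{Step 2: proof of (i).} Let $u$ be as in (i), of degree $k$. Choose $m>0$ with $mk\in\Z$. By \eqref{eq:principle}, the function $u^m/z^{mk}$ is constant. This gives (i).

\emph{Step 3: the relation.} Apply Step 2 to a nonconstant $u$. By unique factorization in $\cR$, we get $z=P_1/P_0$, where $P_0$ and $P_1$ are scalar multiples of monomials in the letters of $u$, with no common letter. By \eqref{eq:z} and \ref{C2}, the letter $a$ does not occur in them.

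As $P_0$ and $P_1$ are coprime in $L$, we have $ab_0=rP_0$ and $ab_1=rP_1$ for a homogeneous $r\in L$. Since $r$ divides $ab$, and $b$ is a prime which is not homogeneous, $r$ is a unit of $L$. Thus $r$ is a scalar multiple of a Laurent monomial in the cluster. It does not involve $a$, because $ab_0$ and $P_0$ both have order $0$ at $a=0$.

This argument applies in every seed containing $a$, with the same $r$. Mutating the other mutable letters one at a time shows that none of them occurs in $r$. So $r$ is a unit of $\cR$, and we absorb it into $P_0$ and $P_1$. Now $P_0=ab_0$ and $P_1=ab_1$. Their scalar factors are positive by \ref{C1}.

\emph{Step 4: proof of (ii).} By Lemma \ref{lem:shape} and \ref{C3},
$$
d_b(a)\leq f_b(a)=f_a(b)=1 .
$$
So, in a seed containing $b$, the product $ab$ has no pole at $b=0$. By positivity, neither has $P_0$ or $P_1$. The letter $b$ does not occur in $P_0P_1$, since $b\not\sim a$. Pole orders are additive, so \ref{C2} shows that every letter of $P_0P_1$ is compatible with $b$.

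Let $c$ be a mutable letter of $P_0P_1$. Then $ab$ is $c$-homogeneous. By positivity in a seed containing $c$, so are $P_0$ and $P_1$, and hence so are all their letters. By Lemma \ref{lem:shape}, these letters are compatible with $c$.

\emph{Step 5: proof of (iii).} Seeds as in (iii) exist by (ii) and \ref{C2}. In such a seed, $z$ is a scalar multiple of a Laurent monomial not involving $a$, so \eqref{eq:z} gives $z=\hat y_a$. Then $b=P_0(1+\hat y_a)/a$ is associated in $L$ to the mutation of $a$, and equals it by \ref{C1}. In particular, the scalar factors of $P_0$ and $P_1$ are $1$.

Finally, $1+z=ab/P_0$ vanishes on $D_a$ and on $D_b$. It is prime in $L$, so $z$ is not a proper power.
\end{proof}

When Proposition \ref{prop:key} applies, we write $z_{ab}$ for $z$.

\section{Steinmann symbols}\label{sec:steinmann}

In this Section, we examine a first violation of cluster adjacency in a module, and we prove Theorem \ref{th:1}.

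\subsection{Three consecutive entries}

The next statement uses neither the first entry condition nor the Steinmann relations.

\begin{Prop}\label{prop:three}
Let $F$ be an element of a module $M$ such that
\begin{equation}\label{eq:hyp}
\partial_p\partial_q\partial_rF=0\qquad\text{for all $r$ and all $p\not\sim q$.}
\end{equation}
Let $a\not\sim b$, and put $G=\partial_a\partial_bF$. Then either $dG=0$, or $z_{ba}$ is defined and $dG\in M\otimes\dlog z_{ba}$.
\end{Prop}

\begin{proof}
Write $T^{p,q,r}=\partial_p\partial_q\partial_rF$. We first consider the middle entry,
$$
\theta_{a,b}=\sum_cT^{a,c,b}\otimes\dlog c .
$$
By \eqref{eq:hyp}, it involves only letters compatible with $a$. Apply $\partial_a$ to \eqref{eq:residue}. The terms $T^{a,b,c}$ vanish by \eqref{eq:hyp}, so $\theta_{a,b}$ restricts to zero on $D_b$. We may apply Lemma \ref{lem:rational} and Proposition \ref{prop:key} to each component of $\theta_{a,b}$ in a basis of $M$. It follows that $\theta_{a,b}$ is zero or lies in $M\otimes\dlog z_{ab}$. In either case,
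\begin{equation}\label{eq:middle}
T^{a,c,b}=0\ \text{ if } c\not\sim b,\qquad\text{and}\qquad \theta_{a,b}|_{D_a}=0 .
\end{equation}
This holds for every incompatible pair $(a,b)$.

Now consider
$$
dG=\sum_cT^{c,a,b}\otimes\dlog c .
$$
Suppose that $c\not\sim b$. The first part of \eqref{eq:middle}, for the pair $(c,b)$ and the middle letter $a\not\sim b$, gives $T^{c,a,b}=0$. So $dG$ involves only letters compatible with $b$. In particular, it does not involve $a$.

Lemma \ref{lem:residue}, for the element $\partial_bF$ and the letter $a$, now reads
$$
dG|_{D_a}=\theta_{a,b}|_{D_a},
$$
and the right-hand side vanishes by \eqref{eq:middle}. We conclude by Lemma \ref{lem:rational} and Proposition \ref{prop:key}, with the roles of $a$ and $b$ exchanged.
\end{proof}

\subsection{Functions of one variable}

In this Subsection, $a$, $b$ and $z=z_{ab}$ are as in Proposition \ref{prop:key}. Put
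$$
W=\C\,\dlog z\oplus\C\,\dlog(1+z)\subset V .
$$

\begin{Lemma}\label{lem:onevar}
For every module $M$, the elements $G$ with $dG\in M\otimes W$ form a submodule.
\end{Lemma}

\begin{proof}
Take a seed as in Proposition \ref{prop:key}(iii). Since $z$ is not a proper power, there are Laurent monomials $w_i$ such that $z,w_1,w_2,\dots$ are coordinates on its torus. Each letter $c$ outside the cluster is a Laurent monomial times an irreducible polynomial $N_c(z,w)$. These polynomials and the coordinates are pairwise non-proportional, and we can take $N_b=1+z$.

Suppose that $N_c$ depends only on $z$, so that $N_c$ is proportional to $z-\mu$ with $\mu\neq0$. Then $c$ is not $a$-homogeneous, so $c\not\sim a$. By Lemma \ref{lem:shape}, $1+z$ divides $z-\mu$. Hence $c=b$.

By Gauss's lemma, the $w_i$ and the $N_c$ with $c\neq b$ are therefore pairwise non-associate primes of $\C(z)[w]$. Thus their logarithmic differentials, taken modulo $dz$, are linearly independent over $\C(z)$. These differentials form a basis of $V/W$.

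Now let $dG=G_1\otimes\dlog z+G_2\otimes\dlog(1+z)$. Equation \eqref{eq:int} gives
$$
\bigl((1+z)\,dG_1+z\,dG_2\bigr)\wedge dz=0 .
$$
Let $g_1,g_2\in M$ be the coefficients of a basis vector of $V/W$ in $dG_1$ and $dG_2$. By the independence just proved, $(1+z)g_1+zg_2=0$, so $g_1=g_2=0$. Hence $dG_1$ and $dG_2$ lie in $M\otimes W$. Every $\partial_cG$ is a linear combination of $G_1$ and $G_2$, and the Lemma follows.
\end{proof}

\begin{Lemma}\label{lem:notcross}
If $W\cap\Phi\neq0$, then $a$ and $b$ are Mandelstam letters.
\end{Lemma}

\begin{proof}
In the form $\alpha\,\dlog z+\beta\,\dlog(1+z)$, both $a$ and $b$ have coefficient $\beta$. So it is enough to show that $z$ is not a cross-ratio. Suppose that it is.

The letters of $z$ are pairwise compatible Pl\"ucker coordinates, so they lie in a seed as in \ref{C5}. Since $z$ is not a proper power, $1+z=ab/P_0$ is prime in the Laurent ring of this seed. Hence one of $a,b$ is invertible there, and so belongs to the cluster. Call this letter $\br I$. Apply Proposition \ref{prop:key} to $u=z$, with $\br I$ in the role of $a$. It shows that $\hat y_{\br I}$ is a rational power of $z$, and hence a cross-ratio. By \ref{C5}, we can write
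$$
\hat y_{\br I}=\prod_{i\in I,\ j\notin I}\br{I-i+j}^{e_{ij}} .
$$
When $e_{ij}\neq0$, we say that $i$ is removed and $j$ is added. In that case $\br{I-i+j}$ is a Mandelstam letter.

A cross-ratio has $\Z^n$-weight zero. This gives $\sum_ie_{ij}=0$ for each $j$, and then $\sum_je_{ij}=0$ for each $i$. So each removed index occurs with at least two added indices, and each added index occurs with at least two removed ones.

A $3$-element set without two consecutive indices cannot be completed to the index set of a Mandelstam letter. Any other $3$-element set has exactly two completions. The set $\{p,p+1,q\}$ with $q$ isolated is completed by $q\pm1$, and $\{p-1,p,p+1\}$ is completed by $p\pm2$. Thus, for a removed index $i$, both completions of $I-i$ occur in $\hat y_{\br I}$, and neither is $I$. So $I$ contains two consecutive indices, but $\br I$ is not a Mandelstam letter. There are two cases.

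\emph{Case 1: $I=\{p,p+1,q,r\}$, with $q$ and $r$ isolated.} Only $q$ and $r$ can be removed, so both are. The added indices must match, that is, $\{q-1,q+1\}=\{r-1,r+1\}$. This is impossible for $n\geq6$.

\emph{Case 2: $I=\{p-1,p,p+1,q\}$, with $q$ isolated.} The index $p$ cannot be removed. If both $p-1$ and $p+1$ are removed, then the seed contains $\br{p-1,p,q-1,q}$ and $\br{p,p+1,q,q+1}$. These are not weakly separated, a contradiction.

So the removed indices are $q$ and one of $p\pm1$. Matching the added indices gives $\{p-2,p+2\}=\{q-1,q+1\}$, which forces $n=6$ and $q=p+3$. The letters of $\hat y_{\br I}$ are then
$$
s_{p-1,p+1},\quad s_{p,p+2},\quad s_{v,q},\quad s_{v,q+1},\qquad\text{where $v=p$ or $v=p+1$.}
$$
The vertex $q$ lies on exactly one of these four chords. So $\hat y_{\br I}$ is not a cross-ratio, again a contradiction.
\end{proof}

\subsection{Reduction to weight two}

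\begin{Prop}\label{prop:constant}
Let $M$ be a Steinmann module, and let $F\in M$ satisfy \eqref{eq:hyp}. Then $\partial_a\partial_bF\in M_0$ for all $a\not\sim b$.
\end{Prop}

\begin{proof}
Suppose that $G=\partial_a\partial_bF$ is not a constant. By Proposition \ref{prop:three}, $dG\in M\otimes\dlog z$ with $z=z_{ba}$. By Lemma \ref{lem:onevar}, every $G'$ in the submodule generated by $G$ satisfies $dG'\in M\otimes W$.

Take a longest product of operators $\partial_c$, possibly empty, which sends $G$ to a nonconstant element $G'$. Then $dG'$ is a nonzero element of $M_0\otimes W$. By \ref{S1}, it also lies in $M_0\otimes\Phi$. So $W\cap\Phi\neq0$, and Lemma \ref{lem:notcross} shows that $a$ and $b$ are Mandelstam letters. They are incompatible, so they overlap. Then $G=0$ by \ref{S2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
We show, by induction on $w$, that $\partial_a\partial_bF=0$ for all $a\not\sim b$ and all $F\in M(S)$ of weight $w$. This is clear for $w\leq1$, and for $w=2$ it is the hypothesis of the Theorem.

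Let $w\geq3$. The induction hypothesis, applied to the elements $\partial_rF$, gives \eqref{eq:hyp}. By Proposition \ref{prop:constant}, the element $\partial_a\partial_bF$ is a constant. It has weight $w-2>0$, so it is zero.
\end{proof}

\section{Letters of degree at most two}\label{sec:degree2}

In this Section, we remove the constants left by Proposition \ref{prop:constant}. For this we need to separate the zeros of different Mandelstam letters on a divisor $D_b$.

\subsection{Common zeros of Mandelstam letters}

\begin{Lemma}\label{lem:prime}
Let $\br I$ and $\br{I'}$ be overlapping Mandelstam letters. They generate a prime ideal of the Pl\"ucker ring, and this ideal contains no other letter of degree at most two.
\end{Lemma}

\begin{proof}
Since $I$ and $I'$ are not weakly separated, $|I\cap I'|\leq2$. Choose $i\in I\setminus I'$ and $i'\in I'\setminus I$. In the space of $4\times n$ matrices, consider the complete intersection $\br I=\br{I'}=0$.

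The first equation is linear in column $i$, and the second one is linear in column $i'$. Consider the open set where the columns $I-i$ are independent and the columns $I'-i'$ are independent. There the scheme is a vector bundle over an irreducible smooth base. The locus where the columns $I-i$ are dependent is irreducible of codimension $2$. The minor $\br{I'}$ does not vanish on it, because $I-i\not\subset I'$. The same holds with $I$ and $I'$ exchanged. So the rest of the scheme has codimension at least $3$ in the space of matrices.

Thus the complete intersection is irreducible and generically reduced, and therefore integral. Taking $SL_4$-invariants shows that the ideal in the Pl\"ucker ring is prime.

Let $b$ be another letter of degree at most two in this ideal. By $\Z^n$-homogeneity, $b$ has degree two and
$$
b=\alpha\,\br I\br K+\beta\,\br{I'}\br{K'}
$$
for some $K,K'$ and some real $\alpha,\beta$. Both coefficients are nonzero, since $b$ is irreducible. Expand in a seed containing $b$. By positivity, $\alpha$ and $\beta$ cannot both be negative. If both were positive, then each summand would be a multiple of the monomial $b$, so $\br I$ would divide $b$. By symmetry, we may therefore assume that $\alpha>0>\beta$.

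Every letter is nonnegative on the totally nonnegative Grassmannian, so there
\begin{equation}\label{eq:ineq}
\alpha\,\br I\br K\ \geq\ |\beta|\,\br{I'}\br{K'}\ \geq\ 0 .
\end{equation}
Let $\{p-1,p\}$ be one of the two pairs of consecutive indices which make up $I$. Duplicate a column of a totally positive $4\times(n-1)$ matrix, with a sign if the pair is $\{n,1\}$. This gives a totally nonnegative point at which a Pl\"ucker coordinate vanishes exactly when it contains $\{p-1,p\}$. By \eqref{eq:ineq}, the pair is contained in $I'$ or in $K'$.

If the pair were contained in $I'$, then $I\setminus I'$ would lie in the other pair, and $I$ and $I'$ would be weakly separated. So both pairs are contained in $K'$. Hence $K'=I$, and $\br I$ divides $b$. This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:separate}
Let $b$ be a letter of degree at most two which is not a Mandelstam letter. Then at most one Mandelstam letter vanishes on any horizontal divisor $Z$ of $D_b$.
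\end{Prop}

\begin{proof}
Suppose that two distinct Mandelstam letters $a$ and $a'$ vanish on $Z$. They are mutable, and $Z$ is dense in a component of $D_a\cap D_{a'}$. If $a$ and $a'$ overlap, then $b$ lies in the prime ideal which they generate. This contradicts Lemma \ref{lem:prime}.

So $a\sim a'$, and $\{a,a'\}$ is a multiple of $aa'$. The flow of the vector field $\{a,\cdot\}$ preserves $D_a\cap D_{a'}$, and hence each of its components. Thus this field is tangent to $Z$.

The letter $a$ is a determinant, so the singular locus of $D_a$ has codimension $4$ in $\cX$. Near a general point of $Z$, the ideal $\mathfrak m$ of $Z$ is therefore generated by $a$ and one more function $\tau$. Tangency means that $\{a,\tau\}\in\mathfrak m$. By the Leibniz rule, $\{\mathfrak m,\mathfrak m\}\subset\mathfrak m$. Since $b\in\mathfrak m$, the field $\{b,\cdot\}$ is tangent to $Z$. This contradicts Lemma \ref{lem:ruling}(ii).
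\end{proof}

\subsection{Proofs of Theorems \ref{th:2} and \ref{th:3}}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $M_k$ be the subspace killed by all products of $k+1$ operators $\partial_c$. We prove, by induction on $k$, that $\partial_a\partial_bM_k=0$ for all $a\not\sim b$. The case $k=0$ is clear.

Let $F\in M_k$ with $k\geq1$. The elements $\partial_rF$ lie in $M_{k-1}$, so \eqref{eq:hyp} holds. By Proposition \ref{prop:constant}, $\partial_p\partial_qF$ is a constant for every incompatible pair $(p,q)$. By \ref{S3},
\begin{equation}\label{eq:easy}
\partial_p\partial_qF=0\qquad\text{if $p\not\sim q$ and $p$ is not a Mandelstam letter.}
\end{equation}
In view of \ref{S2}, it remains to treat $\partial_a\partial_bF$ when $a$ is a Mandelstam letter and $b\not\sim a$ is not. We may assume that $\partial_b\neq0$, so $b$ has degree at most two.

By Lemma \ref{lem:ruling}(iii), $a$ vanishes on a horizontal divisor $Z$ of $D_b$. The residue of \eqref{eq:residue} along $Z$ is
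$$
\sum_{c\neq b}\operatorname{ord}_Z(c|_{D_b})\,(\partial_c\partial_b-\partial_b\partial_c)F=0 .
$$
By Lemma \ref{lem:ruling}(i), only letters $c\not\sim b$ contribute. For these, \eqref{eq:easy} gives $\partial_b\partial_cF=0$. It also gives $\partial_c\partial_bF=0$ unless $c$ is a Mandelstam letter. By Proposition \ref{prop:separate}, the only Mandelstam letter which vanishes on $Z$ is $a$. Therefore $\partial_a\partial_bF=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The elements of weight at most two in $M(S)$ form a Steinmann module. Only letters from the first two entries of $S$ act nontrivially on it, and these have degree at most two. By Theorem \ref{th:3}, the first two letters of every word of $S$ are compatible. By Theorem \ref{th:1}, $S$ is cluster adjacent.

For $n=6,7$, the degree condition always holds. Conversely, a cluster adjacent symbol satisfies the extended Steinmann relations, since overlapping letters are incompatible.
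\end{proof}

\begin{Rem}
It is not enough to require that the first entries be Mandelstam letters. For $n=6$, take
$$
z=\frac{\br{1234}\br{1256}}{\br{1236}\br{1245}},\qquad
1+z=\frac{\br{1235}\br{1246}}{\br{1236}\br{1245}} .
$$
The symbol $z\otimes(1+z)\otimes(1+z)$ is integrable and satisfies the extended Steinmann relations. Its first two entries are compatible, and all letters of $z$ are Mandelstam letters. Yet it contains the incompatible pair $\br{1235}\otimes\br{1246}$. Here $z$ is not a cross-ratio; this is the last configuration in the proof of Lemma \ref{lem:notcross}.
\end{Rem}

\begin{Rem}
The proof of Proposition \ref{prop:three} also gives a rule for the middle entry of a cluster adjacent symbol. Incompatible letters $a$ and $b$ can occur at distance two only if they form an exchange pair, and the entry between them is then $z_{ab}$. To our knowledge, this rule was first observed, for $n=6,7$, by Drummond, Foster and G\"urdo\u{g}an \cite{DFG2}. Our argument uses only \ref{C1}--\ref{C4}. The device of exchanging entries by integrability, and then using adjacency of the preceding pair, appears for a three-point form factor in \cite[Appendix C]{He}.
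\end{Rem}

\begin{Rem}
The letters of the two-loop MHV amplitudes have degree at most two for all $n$ \cite{CH,GGSVV}, so Theorems \ref{th:2} and \ref{th:3} apply to these alphabets. The first two entries of the known amplitudes are those of products of logarithms and one-loop box functions (see \cite{HLY}). The rational letters of these functions also have degree at most two.

Two cases with $n\geq8$ are not covered. First, we have not proved that the first two entries are compatible when a second entry has degree three or more. The degree bound enters only through Lemma \ref{lem:prime}, so it can be dropped for any letter which lies in none of the ideals of that Lemma. Second, amplitudes with $n\geq8$ also involve algebraic letters, which are not cluster variables, and our results say nothing about symbols containing them.
\end{Rem}

\end{document}
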